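\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\f{\mathfrak f}
\def\cc{\mathfrak c}
\def\O{\mathcal O}
\def\ol#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\inv{^{-1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Invariance of dimension for unitary duals]{Invariance of dimension for the unitary duals of nilpotent and completely solvable Lie groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the topology of the unitary dual of a simply connected completely solvable Lie group, in particular of a nilpotent one, determines the dimension of the group and of each of its co-adjoint orbits. More generally, a continuous injection from an open subset of one such dual into another cannot lower the dimension of the co-adjoint stabilizers. As an application, the free nilpotent groups of step 2, the thread-like groups and the nilpotent groups of dimension $\leq5$ are determined among the exponential Lie groups by their dual spaces alone.
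\end{abstract}

\maketitle

\section{Introduction.}

Several recent papers study how much of a Lie group $G$ can be recovered from its $C^*$-algebra or, with less information, from the topological space $\wh G$ (see \cite{BB1,BB2,BB3}). The first invariant to ask for is the dimension. For $G=\R^n$ it is determined by $\wh G$, by Brouwer's theorem, whereas all non-trivial tori have homeomorphic duals. If $G$ is a simply connected nilpotent Lie group, then $\wh G$ is the space $\g^*/G$ of co-adjoint orbits. Its Hausdorff pieces have dimensions in the usual sense, but each orbit has been collapsed to a point, and the problem is to recover the dimensions of the orbits.

The known results are partial. The codimension of the generic orbits of a nilpotent group is a topological invariant of $\wh G$ (see \cite{BBL,BB1}). I. and D. Belti\c t\u a prove in \cite{BB1} that the nilpotent groups with $\dim[\g,\g]\leq1$ are determined among the exponential groups by their duals, and in \cite{BB2} that the Heisenberg groups are so determined among all simply connected Lie groups. For the nilpotent groups of dimension $\leq5$, the thread-like groups and the six-dimensional free group of step 2, they obtain rigidity in \cite{BB1} under the hypothesis that the $C^*$-algebras are Morita equivalent. They also show there that homeomorphisms preserve the set of characters for certain classes of nilpotent groups, such as those with flat orbits. In \cite[Proposition 4.2]{BB3} they recover $\dim\g$ and $\dim[\g,\g]$ from $C^*(G)$ within the class of nilpotent groups having an abelian subgroup of codimension one.

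We solve the dimension problem here for all simply connected completely solvable Lie groups, using only the topology of the dual. In this class even the $C^*$-algebra does not determine the group (see \cite{Lin-Lud}). Write $\O_\pi$ for the co-adjoint orbit of $\pi$. We prove that if $G$ and $G'$ are two such groups, $U\subset\wh G$ is open and $h:U\to\wh{G'}$ is continuous and injective, then
\[
\dim G-\dim\O_\pi\leq\dim G'-\dim\O_{h(\pi)},\qquad\pi\in U.
\]
Consequently, if $h:\wh G\to\wh{G'}$ is a homeomorphism, then
\[
\dim G=\dim G'\quad\text{and}\quad\dim\O_{h(\pi)}=\dim\O_\pi,\qquad\pi\in\wh G
\]
(see Theorem \ref{main}).

Section 2 collects what we need about orbit spaces and o-minimal geometry. In section 3 we estimate the size of limit sets, from above and from below, in the orbit space of any connected triangular linear group. The main theorem is deduced in section 4. In section 5 we use it to show that being nilpotent of step $\leq2$ is a topological property of the dual. In section 6 we replace Morita equivalence by homeomorphism in the three rigidity theorems of \cite{BB1} mentioned above, and we allow free groups of step 2 with any number of generators (see Theorem \ref{final}).

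The dimension of an orbit shows itself in the failure of $\wh G$ to be Hausdorff. Suppose that a sequence of orbits of dimension $a$ converges simultaneously to all the members of an $e$-dimensional family of orbits of dimension $b$. Then $e+b\leq a$. Similarly $e+b\leq a-1$ if the family lies in the boundary of a single orbit of dimension $a$. These bounds hold for arbitrary sequences and continuous families, so they can be applied after a mapping $h$ which has no regularity. On the other hand, we show that every orbit is reached from the generic ones through a finite chain of degenerations for which the bounds are attained. The theorem follows by comparing such a chain with its image under $h$.

The upper bound fails for some exponential groups with non-real roots (see Remark \ref{limits}), and we leave the following question open. Does the topology of $\wh G$ determine the dimension of every exponential Lie group $G$?

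\section{Preliminaries.}

\subsection{Dual spaces and orbit spaces.}\label{orbits}
The groups $G$ and $G'$ are always connected and simply connected. The group $G$ is \emph{completely solvable} if its Lie algebra $\g$ has a complete flag of ideals, and \emph{exponential} if $\exp:\g\to G$ is a diffeomorphism. Nilpotent groups are completely solvable, and completely solvable groups are exponential. For every exponential group the Kirillov--Bernat mapping $\g^*/G\to\wh G$ is a homeomorphism (see \cite{Br} for nilpotent groups and \cite{Lep-Lud} in general). We identify these two spaces.

\begin{definition}
Let $V$ be a real vector space of dimension $n$. A \emph{triangular group} on $V$ is a connected Lie subgroup $H$ of $GL(V)$ which leaves invariant a complete flag
\[
\{0\}=V_0\subset V_1\subset\dots\subset V_n=V.
\]
\end{definition}

If $G$ is completely solvable, then $\Ad^*(G)$ is a triangular group on $\g^*$.

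Let $H$ be a triangular group with Lie algebra $\h$, and let $q:V\to V/H$ be the quotient mapping. It is open, and so is its restriction $W\to q(W)$ for every invariant subset $W$. We put
\[
d(v):=\dim Hv=\dim(\h\cdot v),\qquad v\in V.
\]
This is the rank of a matrix depending linearly on $v$. So $d$ is an invariant lower semi-continuous function, and we regard it also as a function on $V/H$.

Since $q$ is open, a sequence $(x_k)_k$ in $V/H$ converges to $q(v)$ if and only if there are $v_k\in q\inv(x_k)$ with $\lim_kv_k=v$. The \emph{limit set} of a sequence is the set of all its limits. A converging sequence is \emph{properly converging} if all its cluster points are limits. As $V/H$ is second countable, every converging sequence has a properly converging subsequence.

\subsection{Definable sets and their limits.}\label{tools}
\emph{Definable} will mean definable, with parameters, in the real field with the exponential function. This structure is o-minimal by Wilkie's theorem \cite{Wi}. Semi-algebraic sets are definable, and definability is preserved by Boolean operations, products, projections and closures. A family of sets $(E_p)_{p\in P}$ is definable if $P$ and $\{(p,v);\ p\in P,\ v\in E_p\}$ are definable. For nilpotent groups, ``definable'' may be read as ``semi-algebraic'' throughout.

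We use the following facts from \cite[Chapters 3, 4 and 6]{vdD}, with the convention $\dim\emptyset=-\infty$.
\begin{enumerate}
\item A definable set $E$ is a finite disjoint union of cells, each homeomorphic to some $\R^e$. The cells can be chosen so that a given definable mapping is continuous on each of them. The largest $e$ is $\dim E$. It equals the topological dimension of $E$, so it is also the largest $e$ for which there is a continuous injection $[0,1]^e\to E$.
\item If $E\neq\emptyset$ is definable, then $\dim(\ol E\setminus E)<\dim E$.
\item Let $f$ be a definable mapping on $E$ whose fibres have dimension $\leq b$. Then $\dim f(E)\leq\dim E\leq\dim f(E)+b$. The second inequality is an equality if all non-empty fibres have dimension $b$. In particular, for a definable family,
\begin{equation}\label{union}
\dim\bigcup_{p\in P}E_p\leq\dim P+\max_{p\in P}\dim E_p.
\end{equation}
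\item One can choose definably a point in each member of a definable family of non-empty sets, and a representative in each class of a definable equivalence relation. Every point in the closure of a definable set $E$ is the limit at $0$ of a definable curve $]0,1[\to E$.
\end{enumerate}
We say that a non-empty definable set has \emph{pure dimension} $m$ if all its non-empty intersections with open balls have dimension $m$.

The definability of Hausdorff limits goes back to Br\"ocker and to Marker and Steinhorn (see \cite{vdD2}). We use it in the form given by Lion and Speissegger.

\begin{theorem}[\cite{LS}]\label{LS}
Let $(K_\sigma)_{\sigma\in\Sigma}$ be a definable family of non-empty compact subsets of a fixed ball in $\R^n$. There is a definable family $(L_p)_{p\in\Pi}$ of non-empty compact sets, with $\Pi$ compact, such that every $K_\sigma$ is one of the $L_p$ and such that $p\mapsto L_p$ is continuous for the Hausdorff distance.
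\end{theorem}

The following consequences are also known (see \cite{LS,vdD2}). We recall how they are obtained.

\begin{lemma}\label{haus}
Let $(K_\sigma)_{\sigma\in\Sigma}$ be as in Theorem \ref{LS}, with $\Sigma\ne\emptyset$.
\begin{enumerate}
\item There is a definable family $(L_p)_{p\in P}$ with $\dim P<\dim\Sigma$, such that the Hausdorff limits of sequences of sets $K_\sigma$ are exactly the $K_\sigma$, $\sigma\in\Sigma$, and the $L_p$, $p\in P$.
\item If $\dim K_\sigma\leq a$ for all $\sigma$, then all these limits have dimension $\leq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a definable mapping $\varphi:\Sigma\to\Pi$ with $L_{\varphi(\sigma)}=K_\sigma$. By compactness and continuity, the limits are the $L_p$ with $p\in\ol{\varphi(\Sigma)}$. This gives (1) with $P:=\ol{\varphi(\Sigma)}\setminus\varphi(\Sigma)$.

For $p\in P$ take a definable curve $\gamma:\,]0,1[\to\varphi(\Sigma)$ tending to $p$ at $0$. The set $E:=\{(t,v);\ 0<t<1,\ v\in L_{\gamma(t)}\}$ has dimension $\leq a+1$, and $\{0\}\times L_p\subset\ol E\setminus E$. Hence $\dim L_p\leq a$.
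\end{proof}

\section{Limit sets in the orbit space of a triangular group.}

In this section $H$ is a triangular group on $V$ and $n=\dim V$. Being connected and solvable, $H$ equals $\exp(\R X_1)\cdots\exp(\R X_r)$ for a suitable basis of $\h$. The $X_i$ have real eigenvalues, so the entries of $\exp(tX_i)$ are linear combinations of functions $t^je^{\lambda t}$ with $\lambda\in\R$. Therefore $H$ and the family of its orbits are definable. We fix a definable mapping
\[
s:V\to V,\qquad s(v)\in Hv,\qquad s(gv)=s(v)\quad(g\in H,\ v\in V).
\]
The fibres of $s$ are the orbits, and $q$ is injective on $s(V)$.

\subsection{Cubes.}

\begin{definition}
An \emph{$e$-cube} in a topological space is the image of a continuous injective mapping defined on $[0,1]^e$. A $0$-cube is a point.
\end{definition}

We do not ask that the mapping be a homeomorphism onto its image. So every continuous injection carries $e$-cubes to $e$-cubes.

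\begin{lemma}\label{down}
Let $E\subset V$ be non-empty and definable, and suppose that $d\leq b$ on $E$. Then $q(E)$ contains an $e$-cube with $e\geq\dim E-b$.
\end{lemma}

\begin{proof}
We have $e:=\dim s(E)\geq\dim E-b$. The set $s(E)$ contains an $e$-cube, which $q$ maps continuously and injectively into $q(E)$.
\end{proof}

\begin{lemma}\label{up}
Let $Z\subset V/H$ be an $e$-cube and let $b\geq0$ be an integer with $d\geq b$ on $Z$. Then $q\inv(Z)$ contains an $(e+b)$-cube.
\end{lemma}

\begin{proof}
Put $W_0:=V$, and let $W_{i+1}$ be the closure of the set of points of discontinuity of $s|_{W_i}$. These sets are closed and definable. They are invariant because $s\circ g=s$ for $g\in H$. Decompose $W_i\neq\emptyset$ into cells $C$ on which $s$ is continuous. Every point of discontinuity of $s|_{W_i}$ lies in one of the sets $\ol C\setminus C$, so $\dim W_{i+1}<\dim W_i$. Hence $W_{n+1}=\emptyset$. By \ref{orbits}, the mapping $s$ induces a continuous section of $q$ over each layer $q(W_i\setminus W_{i+1})$.

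Let $\gamma:[0,1]^e\to Z$ be a continuous bijection and let $i$ be the largest index with $Z\subset q(W_i)$. Since $q(W_{i+1})$ is closed, $\gamma$ maps a smaller cube $I\subset[0,1]^e$ of dimension $e$ into $q(W_i\setminus W_{i+1})$. So $\gamma|_I$ has a continuous lift $\tilde\gamma:I\to V$.

Fix $u_0\in I$ and choose $Y_1,\dots,Y_b\in\h$ such that the vectors $Y_j\tilde\gamma(u_0)$ are linearly independent. Consider
\[
\Phi(u,t):=\exp(t_1Y_1+\dots+t_bY_b)\tilde\gamma(u)\in q\inv(Z),\qquad u\in I,\ t\in\R^b.
\]
The differential of $\Phi$ with respect to $t$ is continuous in $(u,t)$ and injective at $(u_0,0)$. By the mean value inequality there is an $\varepsilon>0$ such that $\Phi(u,\cdot)$ is injective on $[-\varepsilon,\varepsilon]^b$ for all $u$ near $u_0$. Different values of $u$ give different orbits. Hence $\Phi$ is injective near $(u_0,0)$.
\end{proof}

\subsection{An upper bound for limit sets.}

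\begin{proposition}\label{upper}
Let $Z\subset V/H$ be an $e$-cube and let $b\geq0$ be an integer with $d\geq b$ on $Z$.
\begin{enumerate}
\item We have $e+b\leq n$.
\item If $Z\subset\ol{\{y\}}\setminus\{y\}$ for some $y\in V/H$, then $e+b\leq d(y)-1$.
\item If a sequence $(y_k)_k$ with $d(y_k)\leq a$ converges to every point of $Z$, then $e+b\leq a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C\subset q\inv(Z)$ be an $(e+b)$-cube, given by Lemma \ref{up}. Every definable set containing $C$ has dimension $\geq e+b$. This proves (1). In case (2), $C$ is contained in $\ol\O\setminus\O$, where $\O=q\inv(y)$, and this set has dimension $<d(y)$.

For (3), choose a closed ball $B$ containing $C$ in its interior. The non-empty sets of the form $\ol{Hv}\cap B$ with $d(v)\leq a$ make up a definable family of compact sets of dimension $\leq a$. Every point of $C$ is the limit of a sequence of points $v_k\in q\inv(y_k)$. So the sets $\ol{q\inv(y_k)}\cap B$ belong to the family for large $k$, and a subsequence of them has a Hausdorff limit $L\supset C$. By Lemma \ref{haus}, $L$ is definable and $\dim L\leq a$.
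\end{proof}

\subsection{Passing to an invariant hypersurface.}
The bounds (2) and (3) need not be attained for a given degeneration. We show now that one of them is attained for a suitable degeneration onto any invariant subset of codimension one.

\begin{proposition}\label{lower}
Let $S\subset T$ be invariant definable subsets of $V$, of pure dimensions $m$ and $m+1$. Suppose that $d=a$ on a dense invariant definable subset $T^0$ of $T$. Let $N\neq\emptyset$ be the intersection of $S$ with an open ball, and suppose that $d=b$ on $N$. Then $q(N)$ contains an $e$-cube $Z$ for which one of the following holds.
\begin{enumerate}
\item[(i)] $e\geq a-b-1$, and $Z\subset\ol{\{y\}}\setminus\{y\}$ for some $y\in q(T^0)$.
\item[(ii)] $e\geq a-b$, and some sequence in $q(T^0)$ converges to every point of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T^1:=T^0\setminus S$. The sets $S$ and $T\setminus T^0\subset\ol{T^0}\setminus T^0$ have dimension $\leq m$, and $T$ has pure dimension $m+1$. So $T^1$ is dense in $T$. Choose a closed ball $B$ containing $N$ in its interior and put
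\[
K_\sigma:=\ol{H\sigma}\cap B,\qquad\Sigma:=\{\sigma\in s(T^1);\ K_\sigma\neq\emptyset\}.
\]
All the orbits in $T^1$ have dimension $a$. Hence, with the family $(L_p)_{p\in P}$ of Lemma \ref{haus},
\[
\dim\Sigma\leq m+1-a,\qquad\dim P\leq m-a.
\]

Every $w\in N$ is the limit of a sequence $(v_k)_k$ in $T^1\cap B$. Thus $w$ belongs to the Hausdorff limit of a subsequence of $(K_{s(v_k)})_k$. It follows that
\[
N=\bigcup_{\sigma\in\Sigma}(K_\sigma\cap N)\ \cup\ \bigcup_{p\in P}(L_p\cap N).
\]
Since $\dim N=m$, one of the two unions has dimension $m$.

Suppose that the first one does. By (\ref{union}) there is a $\sigma\in\Sigma$ for which $E:=K_\sigma\cap N$ is non-empty and has dimension $\geq a-1$. Let $y:=q(\sigma)$. The orbit $H\sigma$ does not meet $S$, so $q(E)\subset\ol{\{y\}}\setminus\{y\}$. Lemma \ref{down} gives (i).

Suppose that the second one does. Then there is a $p\in P$ for which $E:=L_p\cap N$ has dimension $\geq a$. Write $L_p=\lim_kK_{\sigma_k}$. Every point of $E$ is a limit of points of the sets $\ol{H\sigma_k}$, hence also of points of the orbits $H\sigma_k$. So $(q(\sigma_k))_k$ converges to every point of $q(E)$, and Lemma \ref{down} gives (ii).
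\end{proof}

\section{The invariance of dimension.}

\subsection{Triangular groups.}

\begin{theorem}\label{triang}
Let $H$ and $H'$ be triangular groups on spaces $V$ and $V'$ of dimensions $n$ and $n'$, and let $d$ and $d'$ be the corresponding orbit dimension functions. Let $U\subset V/H$ be open and let $h:U\to V'/H'$ be continuous and injective. Then
\[
n-d(x)\leq n'-d'(h(x)),\qquad x\in U.
\]
\end{theorem}

\begin{proof}
Fix $v\in q\inv(U)$. As in Pukanszky's description of an orbit by its jump indices, we enlarge $Hv$ along the invariant flag. For $j=0,\dots,n$ let
\[
S_j:=Hv+V_j,\qquad a_j:=\max_{S_j}d,\qquad S_j^0:=\{w\in S_j;\ d(w)=a_j\}.
\]
These sets are invariant and definable, $S_0=Hv$ and $S_n=V$.

The set $S_j$ is the inverse image of one $H$-orbit in $V/V_j$. This orbit has pure dimension by homogeneity, so $S_j$ has pure dimension, say $m_j$. Since $S_{j+1}$ is the sum of $S_j$ and a line,
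\[
m_j\leq m_{j+1}\leq m_j+1.
\]
The set $S_j^0$ is open in $S_j$ by semi-continuity. It is also dense in $S_j$. Indeed $S_j=H(v+V_j)$, and on the affine space $v+V_j$ the rank $d$ attains its maximum on a non-empty Zariski open subset.

We prove by descending induction on $j$ that
\begin{equation}\label{ind}
d'(h(x))\leq a_j+n'-n\qquad\text{for all }x\in U\cap q(S_j^0).
\end{equation}
For $j=0$ this is the assertion of the theorem at the point $q(v)$.

Let $w\in S_j^0$ with $x:=q(w)\in U$, and put $b:=a_j$ and $b':=d'(h(x))$. The set
\[
U_1:=\{y\in U;\ d'(h(y))\geq b'\}
\]
is an open neighbourhood of $x$. Let $N$ be the intersection of $S_j$ with an open ball around $w$, so small that $N\subset S_j^0\cap q\inv(U_1)$. If $Z$ is an $e$-cube in $q(N)$, then $h(Z)$ is an $e$-cube in $V'/H'$ on which $d'\geq b'$. We must show that $b'\leq b+n'-n$.

\smallskip\noindent\emph{If $j=n$.} Then $\dim N=n$. By Lemma \ref{down}, $q(N)$ contains an $e$-cube $Z$ with $e\geq n-b$. Proposition \ref{upper} (1), applied to $h(Z)$, gives $n-b+b'\leq n'$.

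\smallskip\noindent\emph{If $j<n$ and $m_{j+1}=m_j$.} The set $S_{j+1}\setminus S_{j+1}^0$ has dimension $<m_{j+1}=\dim N$. So there is a point $w_1\in N\cap S_{j+1}^0$. Then $a_{j+1}=d(w_1)=b$, and by the induction hypothesis
\[
b'\leq d'(h(q(w_1)))\leq b+n'-n.
\]

\smallskip\noindent\emph{If $j<n$ and $m_{j+1}=m_j+1$.} We apply Proposition \ref{lower} with $S=S_j$, $T=S_{j+1}$, $T^0=S_{j+1}^0$ and $a=a_{j+1}$. It provides an $e$-cube $Z\subset q(N)$.

In case (i), the open set $U$ meets $\ol{\{y\}}$, so $y\in U$. Since $h$ is continuous and injective, $h(Z)\subset\ol{\{h(y)\}}\setminus\{h(y)\}$. By Proposition \ref{upper} (2) and the induction hypothesis,
\[
(a-b-1)+b'\leq e+b'\leq d'(h(y))-1\leq a+n'-n-1.
\]

In case (ii), let $(y_k)_k$ be the sequence in $q(S_{j+1}^0)$. Omitting finitely many terms, we may assume that it lies in $U$. Then $(h(y_k))_k$ converges to every point of $h(Z)$, and $d'(h(y_k))\leq a+n'-n$ by the induction hypothesis. By Proposition \ref{upper} (3),
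\[
(a-b)+b'\leq e+b'\leq a+n'-n.
\]
In both cases $b'\leq b+n'-n$. This proves (\ref{ind}).
\end{proof}

\subsection{Completely solvable groups.}

\begin{theorem}\label{main}
Let $G$ and $G'$ be connected, simply connected, completely solvable Lie groups.
\begin{enumerate}
\item If $U\subset\wh G$ is open and $h:U\to\wh{G'}$ is continuous and injective, then
\[
\dim G-\dim\O_\pi\leq\dim G'-\dim\O_{h(\pi)},\qquad\pi\in U.
\]
Equality holds if $h$ is a homeomorphism onto an open subset of $\wh{G'}$.
\item If some neighbourhood of the trivial representation of $G$ admits a continuous injection into $\wh{G'}$, then $\dim G\leq\dim G'$.
\item If $h:\wh G\to\wh{G'}$ is a homeomorphism, then $\dim G=\dim G'$ and $\dim\O_{h(\pi)}=\dim\O_\pi$ for all $\pi\in\wh G$. In particular $h$ maps the characters of $G$ onto those of $G'$, and $\dim[\g,\g]=\dim[\g',\g']$.
\end{enumerate}
\end{theorem}

\begin{proof}
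For (1), apply Theorem \ref{triang} to $\Ad^*(G)$ and $\Ad^*(G')$, and apply it also to $h\inv$ to obtain the equality. Part (2) follows from (1), because the orbit of the trivial representation is $\{0\}$.

In (3), part (2) for $h$ and $h\inv$ gives $\dim G=\dim G'$, and then (1) shows that $h$ preserves the dimensions of the orbits. The orbits of dimension $0$ are the points of $[\g,\g]^\perp$. So $h$ restricts to a homeomorphism between the vector spaces $[\g,\g]^\perp$ and $[\g',\g']^\perp$, which therefore have the same dimension.
\end{proof}

Morita equivalent $C^*$-algebras have homeomorphic spectra. So every nilpotent Lie group is of type RR in the sense of \cite{BB1}, and the hypothesis of an abelian subgroup of codimension one can be removed from \cite[Proposition 4.2]{BB3}.

\begin{remark}\label{limits}
Part (1) does not extend to all simply connected solvable groups. For the universal cover $G'$ of the motion group of the plane, the infinite-dimensional representations form an open set homeomorphic to $]0,\infty[\,\times\T$, and their orbits have codimension $1$. The dual of $G=\R^2$ embeds into this set.

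For exponential groups with non-real roots our proof does not apply. Let $(t,x_1,x_2)\in\R^3$ act on the points $(z_1,w_1,z_2,w_2)$ of $E=\C^4$ by
\[
(z_j,w_j)\mapsto e^{(1+i\alpha_j)t}(z_j,w_j+x_jz_j),\qquad\alpha_1=1,\ \alpha_2=\sqrt2.
\]
The orbit of $(1,0,1,0)$ has dimension $3$, and by Kronecker's theorem its closure contains the real $4$-dimensional space $\{z_1=z_2=0\}$. So the exponential group $\R^3\ltimes E^*$ has a co-adjoint orbit of dimension $6$ whose boundary contains a subspace of dimension $7$.
\end{remark}

\section{The nilpotent groups of step 2.}

In this section $G$ is nilpotent. We write $X\cdot\ell:=-\ell\circ\ad X$ for $X\in\g$ and $\ell\in\g^*$, and we let $\cc:=[\g,\g]^\perp$ be the space of fixed points of the co-adjoint action.

\begin{definition}
We say that $\wh G$ has \emph{Euclidean limit sets} if the following holds. Whenever a sequence of orbits of the same dimension $a$ converges properly, all the orbits in its limit set $L$ have the same dimension $b$, and $L$ is homeomorphic to $\R^{a-b}$.
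\end{definition}

\begin{proposition}\label{eucl}
The dual $\wh G$ has Euclidean limit sets if and only if $G$ has step $\leq2$.
\end{proposition}

\begin{proof}
Suppose that $G$ has step $\leq2$. The orbit of $\ell$ is then $\ell+\g\cdot\ell$, and $\g\cdot\ell\subset\cc$. Let $(\O_k)_k$ be a properly converging sequence of orbits of dimension $a$ with limit set $L$, and choose $\ell_k\in\O_k$ tending to some $\ell$. Passing to a subsequence does not change $L$, so we may assume that the spaces $\g\cdot\ell_k$ converge to a subspace $W\subset\cc$ of dimension $a$. Then $q\inv(L)=\ell+W$. Since $\g\cdot(\ell+w)=\g\cdot\ell$ for $w\in W$, the orbits in this set are the translates of $\ell+\g\cdot\ell$. Hence $L$ is homeomorphic to $W/(\g\cdot\ell)$, as required.

Suppose now that $G$ has step $\geq3$. Choose $\zeta\in\g^*$ which vanishes on $[\g,[\g,[\g,\g]]]$ but not on $[\g,[\g,\g]]$. Then $X\cdot Y\cdot\zeta\in\cc$ for all $X,Y\in\g$, and $\g\cdot\zeta\not\subset\cc$. Put $W:=\cc\cap\g\cdot\zeta$ and choose complements
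\[
\g\cdot\zeta=M\oplus W,\qquad\cc=\cc_0\oplus W.
\]
Then $M\neq\{0\}$ and $M\cap\cc=\{0\}$. Take a linear mapping $u\mapsto X_u$ from $M$ to $\g$ with $X_u\cdot\zeta=u$, and let $Q(u)$ be the $\cc_0$-component of $\frac12X_u\cdot X_u\cdot\zeta$. The mapping $Q:M\to\cc_0$ is homogeneous quadratic. We claim that for $t\neq0$
\begin{equation}\label{graph}
\Ad^*(G)(t\zeta)=\{t\zeta+u+t\inv Q(u)+w;\ u\in M,\ w\in W\}.
\end{equation}
Indeed, every $X\in\g$ can be written as $X=X_u+Y$ with $Y\cdot\zeta\in W$. As $\g\cdot W=\{0\}$, we have
\[
X\cdot X\cdot\zeta=X_u\cdot X_u\cdot\zeta+[Y,X_u]\cdot\zeta,
\]
and the last term lies in $W$. Therefore
\[
\Ad^*(\exp(X/t))(t\zeta)=t\zeta+X\cdot\zeta+\frac1{2t}X\cdot X\cdot\zeta\in t\zeta+u+t\inv Q(u)+W.
\]
If $Y\cdot\zeta=w\in W$, then $\Ad^*(\exp(Y/t))(t\zeta)=t\zeta+w$. Since $w$ is a fixed point, the orbit of $t\zeta$ is invariant under translation by $w$. This proves (\ref{graph}).

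For $u_0\in M$ let $\O_k$ be the orbit of $k\inv\zeta-kQ(u_0)$, that is,
\[
\O_k=\{k\inv\zeta+u+k(Q(u)-Q(u_0))+w;\ u\in M,\ w\in W\},\qquad k\geq1.
\]
These orbits have dimension $a:=\dim M+\dim W$. Let $F:=\{u\in M;\ Q(u)=Q(u_0)\}$, and let $L$ be the limit set of a properly converging subsequence of $(\O_k)_k$. The formula for $\O_k$ shows that
\[
F\subset q\inv(L)\subset F+\cc.
\]
We choose $u_0$ according to three cases.
\begin{enumerate}
\item There is a $u_0\neq0$ with $Q(u_0)=0$. Then $L$ contains the orbit $\{0\}$ and the orbit of $u_0$. The latter has positive dimension, since $u_0\notin\cc$.
\item There is a $u_0\neq0$ for which $F$ is finite. The projection $M\oplus\cc\to M$ is constant on orbits, because $\g\cdot M\subset\cc$. It induces a continuous mapping $L\to F$ which takes both values $u_0$ and $-u_0$. So $L$ is not connected.
\item In the remaining case $Q\inv(0)=\{0\}$ and all the other non-empty fibres of $Q$ have positive dimension. Hence $\dim Q(M)<\dim M$. Take $u_0=0$. As $kQ(u)=Q(\sqrt k\,u)$, we get $q\inv(L)\subset\ol{Q(M)}+W\subset\cc$. So $L$ consists of orbits of dimension $0$, and it is contained in a semi-algebraic set of dimension $<a$. It cannot be homeomorphic to $\R^a$.
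\end{enumerate}
In each case $\wh G$ fails to have Euclidean limit sets.
\end{proof}

\begin{theorem}\label{step2}
Let $G$ be nilpotent, let $G'$ be exponential, and suppose that $\wh G$ and $\wh{G'}$ are homeomorphic. Then $G'$ is nilpotent. Moreover $G'$ has step $\leq2$ if and only if $G$ has step $\leq2$.
\end{theorem}

\begin{proof}
The first assertion is well known, and we recall the argument. The orbits of $G$ are closed, hence so are those of $G'$. If $G'$ were not nilpotent, some $X\in\g'$ would act on $\g'^*$ with a non-zero eigenvalue. This eigenvalue has non-zero real part, because $G'$ is exponential. So there would be an $\ell\neq0$ with $\Ad^*(\exp tX)\ell\to0$ as $t\to+\infty$ or as $t\to-\infty$, and the orbit of $\ell$ would not be closed.

By Theorem \ref{main} the homeomorphism preserves the dimensions of the orbits. Therefore $\wh G$ has Euclidean limit sets if and only if $\wh{G'}$ has, and Proposition \ref{eucl} applies.
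\end{proof}

\section{Nilpotent groups which are determined by their dual spaces.}

For a nilpotent group $G$ let
\[
\iota(\g):=\Big(\dim\g,\ \dim\g/[\g,\g],\ \max_{\pi\in\wh G}\dim\O_\pi\Big).
\]
By Theorem \ref{main} this triple depends only on the topological space $\wh G$. Throughout this section $G$ is nilpotent and $G'$ is an exponential group whose dual is homeomorphic to $\wh G$. By Theorem \ref{step2}, $G'$ is nilpotent, and so $\iota(\g')=\iota(\g)$.

\subsection{The free groups of step 2.}
Let $\g$ be free of step 2 on $r$ generators. Then $\g'$ has step $\leq2$ by Theorem \ref{step2}. It has $r$ generators, since $\dim\g'/[\g',\g']=r$. So $\g'$ is a quotient of $\g$. The two algebras have the same dimension, whence $\g'\simeq\g$.

\subsection{The groups of dimension $\leq5$.}\label{five}
Let $\h_n$ be the Heisenberg algebra of dimension $2n+1$. Let $\f_n$, $n\geq4$, be the thread-like algebra, with basis $X_1,\dots,X_n$ and brackets $[X_n,X_j]=X_{j-1}$ for $2\leq j\leq n-1$. The abelian algebras are recognized by $\iota$. The other nilpotent Lie algebras of dimension $\leq5$ are the following (see \cite{Nie} for the list and the orbits).
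\[
\begin{array}{l|l|c}
\g&\text{brackets, in a basis }A,B,C,U,V&\iota(\g)\\ \hline
\h_1&&(3,2,2)\\
\h_1\times\R&&(4,3,2)\\
\f_4&&(4,2,2)\\
\h_1\times\R^2&&(5,4,2)\\
\h_2&&(5,4,4)\\
\g_{5,2}&[A,C]=U,\ [B,C]=V&(5,3,2)\\
\f_4\times\R&&(5,3,2)\\
\g_{5,3}&[A,B]=U,\ [A,U]=V,\ [B,C]=V&(5,3,4)\\
\g_{5,4}&[A,B]=C,\ [A,C]=U,\ [B,C]=V&(5,2,2)\\
\f_5&&(5,2,2)\\
\g_{5,6}&[A,B]=C,\ [A,C]=U,\ [A,U]=V,\ [B,C]=V&(5,2,4)
\end{array}
\]
Only two pairs have the same triple. The algebras $\g_{5,2}$ and $\f_4\times\R$ have steps 2 and 3, so their duals are not homeomorphic by Theorem \ref{step2}. We separate $\g_{5,4}$ from $\f_5$ by counting the orbits of positive dimension in a limit set.

The limit sets for $\g_{5,4}$ were determined in \cite{Reg-Lud}, and each contains at most two such orbits. This can be checked as follows. In the coordinates $(\alpha,\beta,\rho,\mu,\nu)$ dual to $A,B,C,U,V$, the functions
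\[
\mu,\qquad\nu,\qquad\rho^2+2\alpha\nu-2\beta\mu
\]
are invariant, hence constant on every limit set. A common level set with $(\mu,\nu)\neq(0,0)$ is a single orbit. For $\mu=\nu=0$ the orbits of positive dimension are the planes $\rho=\mathrm{const}\neq0$, and a level set contains at most two of them.

For $\f_5$ we use the description of the orbits by polynomials (see \cite{ALS}). The dual of the ideal spanned by $X_1,\dots,X_4$ is identified with the space of real polynomials of degree $\leq3$, on which $\exp(\R X_5)$ acts by translation. The orbits of positive dimension in $\f_5^*$ are the inverse images of the translation classes of non-constant polynomials. Let $P(t):=t(t-1)(t-3)$ and $P_k(t):=kP(t/k)$. For each root $r$ of $P$ we have
\[
\lim_{k\to\infty}P_k(t+kr)=P'(r)t.
\]
So the orbits of the $P_k$ converge to the three distinct orbits given by $3t$, $-2t$ and $6t$. By Theorem \ref{main} the duals for $\g_{5,4}$ and $\f_5$ are not homeomorphic. Hence $\g'\simeq\g$ whenever $\dim\g\leq5$.

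\subsection{The thread-like groups.}
Let $\g=\f_n$, so that $\iota(\g')=(n,2,2)$. By \ref{five} we may assume that $n\geq6$. According to the classification of Arnal, Cahen and Ludwig \cite{ACL}, a nilpotent Lie algebra whose orbits all have dimension $\leq2$ either has an abelian ideal of codimension one or is the product of $\g_{5,4}$ with an abelian algebra. The second possibility is excluded, because $\g'$ has two generators and dimension $\geq6$. So $\g'=\R\ltimes_D\R^{n-1}$ with a nilpotent matrix $D$. As $\dim\g'/[\g',\g']=2$, the matrix $D$ has a single Jordan block, and $\g'\simeq\f_n$.

\medskip
The three cases together give our last result.

\begin{theorem}\label{final}
Let $G$ be a connected, simply connected nilpotent Lie group which is free of step $2$, or thread-like, or of dimension $\leq5$. Then every exponential Lie group whose unitary dual is homeomorphic to $\wh G$ is isomorphic to $G$.
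\end{theorem}

\end{document}
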